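\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\D}{\mathcal{D}^{1,2}(\R^N)}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Two solutions of an elliptic equation with Dirac mass]
{A direct proof of the existence of two solutions for a semilinear elliptic equation with Dirac mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Felmer and Yang proved that the equation $-\Delta u=Vu^p+k\delta_0$ in $\R^N$ has two positive solutions vanishing at infinity, under power bounds on $V$ and for $k$ below an explicit constant $k_p$. We give a short proof of this theorem. An inversion turns the Dirac mass into a constant, and the second solution comes from minimizing a weakly lower semicontinuous function on the unit ball of a Hilbert space. No Mountain Pass Theorem, Palais--Smale condition, eigenvalue problem or Moser iteration is used. The proof works for all $k$ below the existence threshold $k^*$, which we show to be strictly larger than $k_p$.
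\end{abstract}

\maketitle

\section{Introduction}

This paper gives a simple proof of the theorem of Chen, Felmer and Yang \cite{CFY} on the existence of two positive solutions of
\begin{equation*}
\left\{
\begin{aligned}
&-\Delta u=Vu^p+k\delta_0\quad\text{in }\R^N,\\
&\lim_{|x|\to\infty}u(x)=0.
\end{aligned}
\right.\tag{$P_k$}
\end{equation*}
Here $N\ge3$, $p$ and $k$ are positive, and $\delta_0$ is the unit mass at the origin.

When the nonlinearity is an absorption, equations with measure data have at most one solution; see B\'enilan and Brezis \cite{BB}. With a source one expects a minimal solution and a second one above it, as in the work of Crandall and Rabinowitz \cite{CR} on regular data. For Dirac masses this was shown by Lions \cite{L} in bounded domains, by Naito and Sato \cite{NS} for the operator $1-\Delta$ in $\R^N$, and in \cite{CFY} for $(P_k)$. Later, Ishige and Katayama \cite{IK} studied the existence threshold and the extremal solution for positive weights and more general measures.

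As in \cite{CFY}, a \emph{weak solution} of $(P_k)$ is a function $0\le u\in L^1_{loc}(\R^N)$ that tends to zero at infinity, has $Vu^p\in L^1(\R^N)$, and satisfies
\[
\int u(-\Delta\xi)=\int Vu^p\xi+k\xi(0)\qquad\text{for all }\xi\in C^{1,1}_c(\R^N).
\]
Integrals without a domain are over $\R^N$. We write $\Gamma(x)=c_N|x|^{2-N}$ for the fundamental solution of $-\Delta$, and $\G[h]=\Gamma*h$. We call a weak solution \emph{regular} if $u/\Gamma$ is bounded and $u\in C^2(\R^N\setminus\{0\})$. A regular solution solves $-\Delta u=Vu^p$ classically away from the origin.

Our standing assumptions are those of \cite{CFY}. The weight $V\not\equiv0$ is locally Lipschitz in $\R^N\setminus\{0\}$, and
\begin{equation}\label{hyp}
0\le V(x)\le\frac{c_1}{|x|^{a_0}+|x|^{a_\infty}},
\qquad
\frac{N-a_\infty}{N-2}<p<\frac{N-a_0}{N-2}.
\end{equation}
Let $c_2$ be the least constant such that $\G[V\Gamma^p]\le c_2\Gamma$. By Lemma \ref{kelvin} it is finite, and small if $c_1$ is small. For $p>1$ put
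\[
k_p=\frac{p-1}{p}\,(c_2p)^{-\frac1{p-1}}.
\]
Let $k^*\in[0,\infty]$ be the supremum of those $k$ for which $(P_k)$ has a regular solution. We begin with the minimal solution.

\begin{theorem}\label{T1}
For $0<k<k^*$, problem $(P_k)$ has a positive regular solution $u_{k,V}$ that lies below every weak solution. Moreover:

$(i)$ $k^*\ge k_p$ if $p>1$, and $k^*=\infty$ if $p<1$, or if $p=1$ and $c_2<1$;

$(ii)$ $k^*$ is nonincreasing and $u_{k,V}$ is nondecreasing in $V$;

$(iii)$ $u_{k,V}$ is radial when $V$ is.
\end{theorem}

The next theorem says that $u_{k,V}$ is stable and that $k^*$ is also the threshold for weak solutions. As usual, $\D$ is the completion of $C_c^\infty(\R^N)$ in the norm $\|\xi\|=\|\nabla\xi\|_{L^2}$. It embeds in $L^{2^*}(\R^N)$, where $2^*=\frac{2N}{N-2}$.

\begin{theorem}\label{T2}
Let $p>1$.

$(i)$ We have $k^*<\infty$, and for $0<k<k^*$,
\[
p\int Vu_{k,V}^{p-1}\xi^2\le\Big(\frac{k}{k^*}\Big)^{p-1}\|\xi\|^2\qquad\text{for all }\xi\in\D.
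\]

$(ii)$ There is no weak solution for $k>k^*$. Furthermore, $k_p<k^*$.
\end{theorem}

The main result is the following.

\begin{theorem}\label{T3}
Let $p>1$ and $p+1>\frac{2(N-a_\infty)}{N-2}$. Assume that
\[
\text{\rm(a)}\ \ p+1<2^*\qquad\text{or}\qquad\text{\rm(b)}\ \ V\text{ is radial}.
\]
Then for every $k\in(0,k^*)$, and in particular for every $k\in(0,k_p)$, problem $(P_k)$ has a regular solution $u>u_{k,V}$. In case {\rm(b)} it can be chosen radial.
\end{theorem}

Cases (a) and (b) contain Theorems 1.3 and 1.4 of \cite{CFY}, in the numbering of the arXiv version. Those theorems are stated for $k<k_p$. The range $k<k^*$ is indicated there only for $p<\frac N{N-2}$, and whether $k_p<k^*$ is left open. Theorems \ref{T1} and \ref{T2} recover the results proved in \cite{CFY} on the minimal solution. The regularity of \emph{arbitrary} weak solutions, which is also studied there, is neither used nor reproved here.

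We keep the plan of \cite{NS,CFY}: construct the minimal solution by iteration, subtract it, and solve the remaining equation variationally. Two changes shorten the proof.

The first is to apply the Kelvin transform to the whole problem at the outset. Regular solutions of $(P_k)$ become bounded solutions of $-\Delta w=Kw^p$ with $w(\infty)=k$, a problem of the kind studied by Ni \cite{Ni} and Kawano \cite{Ka}. The barriers are then constants, a single weight $K$ appears in all embeddings, and one $L^\infty$ bound controls both the singularity and the decay of $u$. In \cite{IK} the same transform is used for estimates at infinity.

The second is to replace the mountain pass argument by the minimization of
\[
M(v)=\sup_{t\ge0}\Big(\frac{t^2}{2}-\Phi(tv)\Big)\qquad\text{over }\|v\|\le1,
\]
where $\Phi$ is the nonlinear part of the energy. On the unit sphere, $M$ is the reduced functional of Nehari's method \cite{Ne} in the form given by Szulkin and Weth \cite{SW}. Extended to the ball as above, it is a supremum of weakly continuous functions on a weakly compact set, so it has a minimum. There are no Palais--Smale sequences to bound, and the inequality of Ambrosetti--Rabinowitz type that \cite{CFY} takes from \cite{NS} is not needed. For another use of a ball in place of a sphere, see \cite{BM}.

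Section 2 contains the inversion and the proof of Theorem \ref{T1}. Theorem \ref{T2} is proved in Section 3 and Theorem \ref{T3} in Section 4. From Section 3, only Proposition \ref{stab} is needed for Theorem \ref{T3}.

\section{Minimal solution}

All pointwise statements refer to $\R^N\setminus\{0\}$. Write $\hat x=x/|x|^2$ and set
\begin{equation}\label{change}
u(x)=\Gamma(x)\,w(\hat x),\qquad K(y)=|y|^{-4}\,V(\hat y)\,\Gamma(\hat y)^{p-1}.
\end{equation}
Since $|\hat y-\hat z|=|y-z|/(|y||z|)$ and $d\hat z=|z|^{-2N}dz$, a change of variables gives, for $u\ge0$,
\begin{equation}\label{ident}
\G[Vu^p](x)=\Gamma(x)\,\G[Kw^p](\hat x),\qquad \int Vu^p=\int\Gamma Kw^p.
\end{equation}
In terms of
\[
\sigma=2-\tfrac12(N-2)(p-1),\qquad\alpha=2\sigma-a_\infty,\qquad\beta=2\sigma-a_0,
\]
assumption \eqref{hyp} reads
\begin{equation}\label{K}
0\le K(y)\le K_0(y):=\frac{c_1c_N^{p-1}}{|y|^\alpha+|y|^\beta},\qquad\alpha<2<\beta.
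\end{equation}
On nonnegative functions we define the order preserving map
\[
T_kw=k+\G[Kw^p].
\]

\begin{lemma}\label{kelvin}
$(i)$ $\G[K]$ tends to zero at infinity, and $c_2=\sup\G[K]\le\int\Gamma K_0<\infty$.

$(ii)$ Let $u$ and $w$ be related by \eqref{change}. If $u$ is a weak solution of $(P_k)$, then $w=T_kw$ a.e. Conversely, if $w=T_kw$ and $w$ is bounded, then $u$ is a regular solution of $(P_k)$.
\end{lemma}

\begin{proof}
$(i)$ Taking $w=1$ in \eqref{ident} gives $c_2=\sup\G[K]$. By Newton's theorem, the mean of $\Gamma(y-z)$ over the sphere $|z|=r$ is $c_N\max\{|y|,r\}^{2-N}$. Since $K_0$ is radial,
\[
\G[K](y)\le\G[K_0](y)=\int\min\{\Gamma(y),\Gamma(z)\}K_0(z)\,dz\le\int\Gamma K_0 .
\]
The last integral is finite because $\alpha<2<\beta$. The decay follows by dominated convergence.

$(ii)$ If $u$ is a weak solution, then $u-k\Gamma-\G[Vu^p]$ is harmonic in $\R^N$. Its mean over $B_R(x)$ tends to zero as $R\to\infty$, because $u$ vanishes at infinity and the mean of $\Gamma(\cdot-z)$ is at most $CR^{2-N}$ for all $z$. Hence $u=k\Gamma+\G[Vu^p]$, which by \eqref{ident} is $w=T_kw$.

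Conversely, let $w=T_kw$ be bounded. Then $u\le C\Gamma$, and \eqref{ident} and $(i)$ give $Vu^p\in L^1$ and $u=k\Gamma+\G[Vu^p]$. So $u$ is a weak solution. A Newtonian potential is $C^1$ where its density is locally bounded, and $C^2$ where the density is locally Lipschitz \cite[Lemmas 4.1 and 4.2]{GT}. Applying these facts in turn to $w=T_kw\ge k$, we see that $w$, and hence $u$, is $C^2$ away from the origin.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The iterates $T_k^n0$ increase to a function $w_k$ with values in $[k,\infty]$, and $w_k=T_kw_k$ by monotone convergence. By induction on $n$,
\begin{equation}\label{comp}
W\ge0\ \text{ and }\ T_kW\le W\ \text{a.e.}\quad\Longrightarrow\quad w_k\le W\ \text{a.e.}
\end{equation}
The iterates, and therefore $w_k$, are nondecreasing in $k$ and in $V$, and are radial if $V$ is. By Lemma \ref{kelvin} and \eqref{comp}, problem $(P_k)$ has a regular solution exactly when $w_k$ is bounded. This holds for all $k<k^*$, and then $u_{k,V}(x)=\Gamma(x)w_k(\hat x)$ is a regular solution lying below every weak solution.

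Only $(i)$ remains. By \eqref{comp}, $w_k$ is bounded as soon as some constant $t>0$ satisfies $k+c_2t^p\le t$. If $p<1$, or if $p=1$ and $c_2<1$, every large $t$ does. If $p>1$ and $k\le k_p$, then $t=(c_2p)^{-1/(p-1)}$ does.
\end{proof}

\section{Properties of minimal solutions}

From now on $p>1$. As in \cite{CFY,IK}, stability comes from comparing minimal solutions with different masses. Picone's classical identity lets us do this without an eigenfunction.

\begin{proposition}\label{stab}
We have $k^*<\infty$, and for $0<k<k^*$,
\[
p\int Kw_k^{p-1}\xi^2\le\Big(\frac k{k^*}\Big)^{p-1}\|\xi\|^2\qquad\text{for all }\xi\in\D.
\]
\end{proposition}

\begin{proof}
Let $k<l<l'<k^*$ and $z=w_{l'}-w_l\ge l'-l$. By convexity, $-\Delta z\ge pKw_l^{p-1}z$ away from the origin. Multiplying by $\xi^2/z$, where $\xi\in C_c^\infty(\R^N\setminus\{0\})$, we get
\[
p\int Kw_l^{p-1}\xi^2\le\int\nabla z\cdot\nabla\frac{\xi^2}{z}
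=\int\Big(|\nabla\xi|^2-\Big|\nabla\xi-\frac\xi z\nabla z\Big|^2\Big)\le\|\xi\|^2 .
\]
Such $\xi$ are dense in $\D$ because $N\ge3$, so by Fatou's lemma the bound holds on $\D$. Since $w_l\ge l$ and $K\not\equiv0$, it gives an upper bound for $l$, so $k^*<\infty$. Finally $T_k(\frac klw_l)\le\frac klw_l$, and thus $w_k\le\frac klw_l$ by \eqref{comp}. Insert this and let $l\to k^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
For $(i)$, repeat the preceding computation with $V$ and $u_{l,V}$ in place of $K$ and $w_l$.

For the first claim of $(ii)$ we use the concave truncation of Brezis, Cazenave, Martel and Ramiandrisoa \cite{BCMR}; see also \cite[Section 2.2]{AKW}, where such a truncation follows a Kelvin transform. Suppose that $(P_l)$ has a weak solution, and let $0<k<l$. It suffices to show that $w_k$ is bounded, for then $l\le k^*$. Let $W=T_lW$ be the transform of the solution and let $h=KW^p$. By \eqref{ident} we have $\int\Gamma h<\infty$, so $h$ and $W$ are locally integrable and $-\Delta W=h$ in distributions. Put
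\[
\phi(t)=\big(t^{1-p}+k^{1-p}-l^{1-p}\big)^{-\frac1{p-1}},\qquad t\ge l.
\]
Then $\phi$ is bounded, $\phi(l)=k$, and $\phi'(t)=(\phi(t)/t)^p$ is positive and decreasing. The mollifications $W_\eps\ge l$ and $h_\eps$ therefore satisfy
\[
-\Delta\phi(W_\eps)\ge\phi'(W_\eps)h_\eps,\qquad\phi(W_\eps)\ge k.
\]
The maximum principle on $B_R$, with $R\to\infty$, gives $\phi(W_\eps)\ge k+\G[\phi'(W_\eps)h_\eps]$. By Fatou's lemma, $\phi(W)\ge k+\G[\phi'(W)h]=T_k\phi(W)$ a.e. Hence $w_k\le\phi(W)$ is bounded.

For the second claim, let $T=T_{k_p}$ and $t=(c_2p)^{-1/(p-1)}$, so that $Tt\le t$. Since $-\Delta(Tt)=t^pK$, the function $Tt$ is not identically $t$ on the open set $\{K>0\}$. Hence
\[
t-T^2t\ge Tt-T^2t=\G\big[K\big(t^p-(Tt)^p\big)\big]
\]
has a positive lower bound on each ball. At infinity $T^2t\to k_p<t$, so $\sup T^2t<t$. As $T_k^2t\to T^2t$ uniformly when $k\to k_p$, there is $k>k_p$ with $T_k^2t\le t$. Then $T_k^{2n}0\le t$ for all $n$, and so $k^*\ge k>k_p$.
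\end{proof}

\section{Second solution}

Assume the hypotheses of Theorem \ref{T3}. Together with \eqref{K}, they say that
\[
\alpha<\sigma<2<\beta,
\]
and that $\sigma>0$ in case (a). Let $H=\D$ in case (a), and let $H$ be the subspace of radial functions in case (b). In the latter case, the Cauchy--Schwarz inequality applied to $v(r)=-\int_r^\infty v'$ gives the well-known bound
\begin{equation}\label{rad}
|v(y)|\le C\|v\|\,|y|^{-\frac{N-2}2},\qquad v\in H.
\end{equation}

\begin{lemma}\label{emb}
$(i)$ For $m=2$ and $m=p+1$, the space $H$ embeds compactly in $L^m(K\,dy)$.

$(ii)$ For small $\eps>0$ and all $v\in H$, we have $K(1+|v|^{p-1})\in L^{N/(2-\eps)}(\R^N)$.
\end{lemma}

\begin{proof}
By \eqref{K},
\begin{equation}\label{int}
|y|^{\tau-\rho}K\in L^{N/\rho}(\R^N)\qquad\text{whenever }\alpha<\tau<\beta\text{ and }0<\rho\le N.
\end{equation}

$(i)$ Let $\tau=N-m\frac{N-2}2$, which equals $2$ or $\sigma$. In case (a), $K\in L^{N/\tau}$, the dual of $L^{2^*/m}$. In case (b), $K|v|^m\le C\|v\|^m|y|^{\tau-N}K\in L^1$. So the embedding is continuous. If $v_n\rightharpoonup0$ in $H$, then $v_n\to0$ a.e.\ along a subsequence, by Rellich's theorem. Along it $\int K|v_n|^m\to0$. In case (a) this is because $|v_n|^m$ is bounded in $L^{2^*/m}$ and hence tends weakly to zero there. In case (b) it follows by dominated convergence.

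$(ii)$ By \eqref{int}, $K\in L^{N/(2-\eps)}$. In case (a), apply H\"older's inequality to $K\in L^{N/(\sigma-\eps)}$ and $|v|^{p-1}\in L^{N/(2-\sigma)}$. In case (b), use $|v|^{p-1}\le C|y|^{\sigma-2}$ and \eqref{int} with $\tau=\sigma-\eps$ and $\rho=2-\eps$.
\end{proof}

Fix $k\in(0,k^*)$. We look for a fixed point of $T_k$ of the form $w_k+v$ with $v>0$. This leads to the equation $-\Delta v=f(v)$, where, with $s_+=\max\{s,0\}$ and the variable $y$ suppressed,
\[
f(s)=K\big[(w_k+s_+)^p-w_k^p\big]=q(s)\,s_+,\qquad q(s)=pK\int_0^1(w_k+\theta s_+)^{p-1}d\theta .
\]
Where $K>0$, the function $q$ is strictly increasing in $s\ge0$. Since $w_k$ is bounded,
\begin{equation}\label{q}
Ks_+^{p-1}\le q(s)\le CK(1+|s|^{p-1}).
\end{equation}

\begin{proposition}\label{exist}
There is $v\in H\setminus\{0\}$ such that $\int\nabla v\cdot\nabla\xi=\int f(v)\xi$ for all $\xi\in H$.
\end{proposition}

\begin{proof}
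Let $\Phi(v)=\int\!\int_0^{v(y)}f(s)\,ds\,dy$. Since $f$ is nondecreasing,
\begin{equation}\label{convex}
\int f(v)(\xi-v)\le\Phi(\xi)-\Phi(v)\le\int f(\xi)(\xi-v).
\end{equation}
If $|\cdot|_m$ denotes the norm of $L^m(K\,dy)$, then \eqref{q} and H\"older's inequality give
\[
\int f(v)|\xi|\le C\big(|v|_2|\xi|_2+|v|_{p+1}^p|\xi|_{p+1}\big).
\]
By Lemma \ref{emb}$(i)$, $\Phi$ is therefore finite and sequentially weakly continuous on $H$. Consequently
\[
M(v)=\sup_{t\ge0}\Big(\frac{t^2}2-\Phi(tv)\Big)\in[0,\infty]
\]
is sequentially weakly lower semicontinuous. So it attains its minimum over the closed unit ball $\cB$ of $H$ at some point $e$. We show that a multiple of $e$ is a solution.

For $v\in\cB$,
\[
\frac{d}{dt}\Big(\frac{t^2}2-\Phi(tv)\Big)=t\,\big(1-Q(t,v)\big),\qquad Q(t,v)=\int q(tv)\,v_+^2,
\]
and $Q(0,v)<1$ by Proposition \ref{stab}. If $Kv_+=0$ a.e., then $M(v)=\infty$. Otherwise $Q(\cdot,v)$ is continuous and strictly increasing, and it is unbounded by \eqref{q}. In that case $M(v)$ is finite and is attained at the unique $t(v)>0$ with $Q(t(v),v)=1$. The second case occurs for some $v\in\cB$ because $K\not\equiv0$, so it occurs for $e$. Put $t_0=t(e)$.

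Let $\xi\in\cB$ and $e_\lambda=e+\lambda(\xi-e)\in\cB$, where $0<\lambda<1$. If $0<t'<t_0<t''$, then $Q(t',e)<1<Q(t'',e)$. By dominated convergence the same inequalities hold for $e_\lambda$ when $\lambda$ is small. Thus $t_\lambda=t(e_\lambda)$ is defined for small $\lambda$, and $t_\lambda\to t_0$ as $\lambda\to0$. By the minimality of $e$,
\[
\frac{t_\lambda^2}2-\Phi(t_\lambda e_\lambda)=M(e_\lambda)\ge M(e)\ge\frac{t_\lambda^2}2-\Phi(t_\lambda e).
\]
So $\Phi(t_\lambda e_\lambda)\le\Phi(t_\lambda e)$, and \eqref{convex} yields $\int f(t_\lambda e)(\xi-e)\le0$. Letting $\lambda\to0$, we obtain
\[
\int f(t_0e)\,\xi\le\int f(t_0e)\,e=t_0\,Q(t_0,e)=t_0\qquad\text{for all }\xi\in\cB.
\]
Let $v\in H$ represent the linear functional $\xi\mapsto\int f(t_0e)\xi$. We have just shown that $\|v\|\le t_0=\langle v,e\rangle$. Since $\|e\|\le1$, it follows that $\|v-t_0e\|^2\le t_0^2-2t_0^2+t_0^2=0$. Hence $v=t_0e\ne0$, which is the assertion.
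\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $v$ be given by Proposition \ref{exist}. Testing with $\min\{v,0\}$ shows that $v\ge0$. We have $-\Delta v=q(v)v$ in distributions on $\R^N$. In case (b) this follows by averaging the test function over rotations, since $v$, $K$ and $w_k$ are radial. By \eqref{q} and Lemma \ref{emb}$(ii)$, $q(v)\in L^{N/(2-\eps)}$.

A standard linear bootstrap now shows that $v$ is bounded. The fundamental solution $J$ of $1-\Delta$ satisfies $0<J\le\Gamma$ and decays exponentially, so $J\in L^r$ whenever $0\le1-\frac1r<\frac2N$. From $(1-\Delta)v=v+q(v)v$ we get
\[
v=J*v+J*\big(q(v)v\big).
\]
Suppose that $v\in L^m$, where $2^*\le m\le n\le\infty$ and $\delta:=\frac1m-\frac1n<\frac\eps N$. The inequalities of H\"older and Young put both terms in $L^n$: take $1-\frac1r=\delta$ for the first and $1-\frac1r=\delta+\frac{2-\eps}N$ for the second. Starting from $m=2^*$, we reach $v\in L^\infty$ in finitely many steps.

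Hence $0\le f(v)\le CK$, and by Lemma \ref{kelvin}$(i)$ the potential $\G[f(v)]$ is bounded and vanishes at infinity. The bounded harmonic function $v-\G[f(v)]$ is constant, and the constant is zero because $v\in L^{2^*}$. So $v=\G[f(v)]$, which is positive everywhere since $v\not\equiv0$. Adding the equation $w_k=T_kw_k$, we find
\[
w_k+v=k+\G\big[K(w_k+v)^p\big]=T_k(w_k+v).
\]
By Lemma \ref{kelvin}$(ii)$, $u(x)=\Gamma(x)\,(w_k+v)(\hat x)$ is a regular solution of $(P_k)$. It satisfies $u>u_{k,V}$, and it is radial in case (b).
\end{proof}

\end{document}
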